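\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Err}{\mathcal E_\varepsilon}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\allowdisplaybreaks

\begin{document}
\title{VANISHING ANGULAR VISCOSITY LIMIT FOR 2D MICROPOLAR FLUIDS WITH ROUGH INCOMPATIBLE DATA: BOUNDARY LAYER AND SHARP CONVERGENCE RATES}
\author{Claude}
\date{Autonomous unpublished manuscript}
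\maketitle

\begin{abstract}
We study the two-dimensional incompressible micropolar equations with Dirichlet boundary conditions as the angular viscosity $\e$ tends to zero. Wang and Zhang proved that, in the half-plane, the velocity and the micro-rotation corrected by a boundary layer converge uniformly at the rate $\e^{1/2}$. They require $H^{18}$ data and compatibility conditions up to order eight. We justify the limit for all H\"older continuous data of finite energy whose velocity vanishes on the boundary. The result holds in the half-plane and in smooth bounded domains, for any Newtonian viscosity, and throughout the lifespan of the limit solution. The velocity always converges at the rate $\e^{1/2}$. For $H^s$ data, the corrected micro-rotation converges at the rate $\e^{(s-1)/2}$ if $1<s<2$, $(\e|\log\e|)^{1/2}$ if $s=2$, and $\e^{1/2}$ if $s>2$. Lower bounds in the half-plane show that these exponents are optimal. In particular, the rate $\e^{1/2}$ holds there for all $H^s$ data if and only if $s>2$.
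\end{abstract}

\noindent\textbf{Key Words:} Micropolar equations; Vanishing angular viscosity; Boundary layers; Incompatible data; Sharp rates.

\medskip
\noindent\textbf{AMS Subject Classification 2020:} 35Q35; 35B25; 76A05; 76D10.

\section{Introduction}
In Eringen's theory of micropolar fluids \cite{Er}, each particle has a rate of rotation of its own, which friction couples to the vorticity. For plane flows, the velocity $u$, the pressure $P$ and the scalar micro-rotation $w$ satisfy
\begin{equation}\label{sys}
\begin{cases}
\pp_tu+u\cdot\nabla u+\nabla P-(\mu+\zeta)\Delta u=-2\zeta\nabla^\perp w,\\
\pp_tw+u\cdot\nabla w+4\zeta w-\e\Delta w=2\zeta\curl u,\\
\di u=0.
\end{cases}
\end{equation}
Here $\nabla^\perp=(-\pp_2,\pp_1)$ and $\curl u=\nabla^\perp\cdot u$. The constants $\mu\ge0$, $\zeta>0$ and $\e\ge0$ are the Newtonian, micro-rotation and angular viscosities.

For $\e>0$ the existence theory parallels that of the Navier--Stokes equations; see \L ukaszewicz \cite{Lu}. For $\e=0$, the Cauchy problem was solved by Dong and Zhang \cite{DZ}, and the no-slip problem was studied by Liu and Wang \cite{LW}. Limits in which $\zeta$ vanishes together with $\e$, so that the limit velocity decouples from $w$, were considered by Chen, Xu and Zhang \cite{CXZ} and by Chu and Xiao \cite{CX}. For compressible flows, Lin, Liu and Zhang \cite{LLZ} recently combined small angular viscosity with large bulk viscosity.

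When $\zeta$ is fixed, the vorticity generates micro-rotation at the wall, and a boundary layer of order one appears as $\e\to0$. Wang and Zhang \cite[Theorem 1.5]{WZ} justified this limit in the half-plane for $\mu=\e$, with an $L^\infty$ error $O(\e^{1/2})$. They combine a matched expansion of second order with energy estimates, as Wang and Wen \cite{WW} did for an Oldroyd-B model. Their data lie in $H^{18}$. In addition, the time derivatives of the limit solution up to order eight must vanish on the wall at $t=0$, and similar conditions are imposed on two further profiles. For a different problem, the Navier--Stokes equations with vanishing vertical viscosity, Chen, Wang and Zhang \cite{CWZ} have since obtained a sharp uniform rate for $H^4$ data without such conditions. We know of no improvement of \cite{WZ} for \eqref{sys}.

This leaves three questions. Are the compatibility conditions needed? How much regularity does the rate $\e^{1/2}$ require? What is the rate for rougher data? We answer all three.

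\subsection{Reformulation of the problem}
Let $\Omega$ be $\R^2_+=\{x_2>0\}$ or a bounded domain of class $C^\infty$. Fix $\zeta>0$ and $\mu\ge0$, and let $\mu_\e\ge0$ satisfy $|\mu_\e-\mu|\le\sqrt\e$. This covers both a fixed Newtonian viscosity and the case $\mu_\e=\e$, $\mu=0$ of \cite{WZ}.

We write $(u^\e,w^\e)$ for the solution of \eqref{sys}, with $\mu_\e$ in place of $\mu$, such that
\begin{equation}\label{bce}
(u^\e,w^\e)|_{t=0}=(u_0,w_0),\qquad (u^\e,w^\e)|_{\pp\Omega}=0 .
\end{equation}
The limit problem is
\begin{equation}\label{lim}
\begin{cases}
\pp_tu^0+u^0\cdot\nabla u^0+\nabla P^0-(\mu+\zeta)\Delta u^0=-2\zeta\nabla^\perp w^0,\qquad \di u^0=0,\\
\pp_tw^0+u^0\cdot\nabla w^0+4\zeta w^0=2\zeta\curl u^0,\\
(u^0,w^0)|_{t=0}=(u_0,w_0),\qquad u^0|_{\pp\Omega}=0 .
\end{cases}
\end{equation}
Put
\[
\nu=\mu+\zeta,\quad \nu_\e=\mu_\e+\zeta,\quad c=\frac{2\zeta}{\nu},\quad c_\e=\frac{2\zeta}{\nu_\e},\quad
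\kappa=4\zeta-2\zeta c=\frac{4\zeta\mu}{\mu+\zeta}.
\]
For $x\in\pp\Omega$ and $z>0$, the boundary layer profile $w^b(x,z,t)$ is the bounded solution of
\begin{equation}\label{wb}
\pp_tw^b+\kappa w^b-\pp_z^2w^b=0,\qquad w^b|_{z=0}=-w^0(x,t),\qquad w^b|_{t=0}=0 .
\end{equation}
For $\mu=0$ this is the profile of \cite{WZ}. For $\mu>0$ it has an additional damping term. If $\pi x$ denotes a point of $\pp\Omega$ nearest to $x\in\Omega$, we set
\[
w^b_\e(x,t)=w^b\Big(\pi x,\frac{|x-\pi x|}{\sqrt\e},t\Big),\qquad
\Err=\|w^\e-w^0-w^b_\e\|_{L^\infty((0,T)\times\Omega)} .
\]

\subsection*{Notation}
\begin{itemize}
\item $\delta=\sqrt\e$. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\e$, and $A\asymp B$ if $A\lesssim B\lesssim A$.
\item $\|\cdot\|_r$ is the norm of $L^r$, and $L^r_TX=L^r(0,T;X)$. The letter $\lambda$ stands for nonnegative functions of time whose $L^1$ norms are bounded independently of $\e$.
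\item $d=x_2$ in the half-plane. In a bounded domain, $d\in C^\infty(\overline\Omega)$ is positive in $\Omega$ and equals the distance to $\pp\Omega$ near $\pp\Omega$.
\item $\Delta_j$, $j\ge0$, are the inhomogeneous Littlewood--Paley blocks on $\R^2$. The linear extension operator $E$ of \cite{Ry} is bounded on $L^2$ and on all Besov spaces. We abbreviate $B^s=B^s_{\infty,1}(\Omega)$ and put
\[
\|f\|_{B^s}=\sum_j2^{js}\|\Delta_jEf\|_\infty,\quad
\|f\|_{(\delta)}=\sum_j\min\{1,2^j\delta\}\|\Delta_jEf\|_\infty,\quad
f_\delta=\sum_{2^j\le1/\delta}\Delta_jEf .
\]
\item In the half-plane, $\hat f(\xi,x_2)$ is the Fourier transform in $x_1$, and $\langle\xi\rangle=(1+\xi^2)^{1/2}$.
\end{itemize}

\subsection{Main result}
Our only assumption on the data is that, for some $\alpha\in(0,\frac12]$,
\begin{equation}\label{data}
(u_0,w_0)\in L^2(\Omega)\cap C^\alpha(\overline\Omega),\qquad \di u_0=0,\qquad u_0|_{\pp\Omega}=0 .
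\end{equation}
In particular, $w_0$ need not vanish on $\pp\Omega$. For $\e>0$ there is a unique global solution of finite energy (Section \ref{ss:visc}). A weak solution of \eqref{lim} on $[0,T]$ is called \emph{bounded} if $(u^0,w^0)\in L^\infty_T(L^2\cap L^\infty)$ and $u^0\in L^2_TH^1_0$.

\begin{proposition}\label{p:ex}
Assume \eqref{data}. There is $T^*\in(0,\infty]$ such that \eqref{lim} has a unique bounded solution on $[0,T]$ for every $T<T^*$. If $T^*<\infty$, then $\sup_{t<T^*}\|(u^0,w^0)(t)\|_\infty=\infty$.
\end{proposition}

\begin{theorem}\label{t:main}
Assume \eqref{data}, let $T<T^*$, and put $\eta=\sqrt\e+\|w_0\|_{(\sqrt\e)}$. For all sufficiently small $\e$,
\begin{gather}
\|u^\e-u^0\|_{L^\infty_TL^\infty}\le C\sqrt\e,\label{m1}\\
\|w^\e-w^0-w^b_\e\|_{L^\infty_TL^\infty}+\|\curl(u^\e-u^0)-c\,w^b_\e\|_{L^1_TL^\infty}\le C\eta,\label{m2}
\end{gather}
with $C$ independent of $\e$. In particular,
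\begin{equation}\label{rates}
\Err\lesssim
\begin{cases}
\e^{1/2}&\text{if $w_0\in B^1_{\infty,1}$, for instance $w_0\in H^s$ with $s>2$},\\
\e^{1/2}|\log\e|^{1/2}&\text{if $w_0\in H^2$},\\
\e^{1/2}|\log\e|&\text{if $w_0\in W^{1,\infty}$},\\
\e^{\sigma/2}&\text{if $w_0\in C^\sigma$, for instance $w_0\in H^{1+\sigma}$, with $0<\sigma<1$}.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}[The time interval]
No smallness is assumed. Global existence for \eqref{lim} is stated, for smoother compatible data, in \cite[Theorem 1.1]{LW} and, on that basis, in \cite[Proposition 1.1]{WZ}. The solutions considered there are bounded, so Theorem \ref{t:main} applies to every solution covered by \cite[Theorem 1.5]{WZ}, on the same time interval.

We do not use these global statements, and we do not prove that $T^*=\infty$. In the arXiv version of \cite{LW}, the $L^\infty$ bound for $w^0$ is obtained by letting $q\to\infty$ in an estimate that contains the constant of the $W^{1,q}$ Stokes inequality. That constant is unbounded in $q$, and we have not found a substitute for this step.
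\end{remark}

We turn to optimality. In \cite{WZ} it is discussed through the thickness of the layer; here we bound the errors themselves from below. Fix $\phi(x)=\chi_1(x_1)\chi_2(x_2)$, where $\chi_1\in C_c^\infty(-1,1)$ and $\chi_2\in C_c^\infty(1,2)$ are nonnegative and nonzero, and $\hat\chi_1\ge0$. For $0<\sigma\le1$ and $0\le\vartheta\le1$, let
\begin{equation}\label{example}
b_j=2^{-\sigma j}j^{-\vartheta},\qquad \phi_j=\phi(2^j\,\cdot),\qquad
\varpi=\sum_{j\ge1}b_j\phi_j,\qquad N_r=\sum_{2\le2^j\le1/r}2^jb_j .
\end{equation}

\begin{theorem}\label{t:sharp}
{\rm(i)} In Theorem \ref{t:main}, suppose that $w^0$ does not vanish identically on $\pp\Omega\times[0,T]$. Then
\[
\liminf_{\e\to0}\e^{-1/2}\|u^\e-u^0\|_{L^\infty_TL^\infty}>0 .
\]
If $\Omega$ is simply connected, then also $\liminf_{\e\to0}\e^{-1/2}\Err>0$.

{\rm(ii)} Let $\Omega=\R^2_+$. There are $a,T>0$ such that, for the data $(u_0,w_0)=(0,a\varpi)$, we have $T<T^*$ and $\Err\asymp\sqrt\e\,N_{\sqrt\e}$ as $\e\to0$.
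\end{theorem}

\begin{remark}
The rate in (ii) is $\e^{\sigma/2}|\log\e|^{-\vartheta}$ if $\sigma<1$, and $\e^{1/2}|\log\e|^{1-\vartheta}$ if $\sigma=1$ and $\vartheta<1$. The $\phi_j$ have disjoint supports, so $\varpi$ is $\sigma$-H\"older continuous (Lipschitz if $\sigma=1$). Taking $\vartheta=0$, we see that the last two rates in \eqref{rates} are attained. If $\vartheta>\frac12$, the series for $\varpi$ converges in $H^{1+\sigma}$. Hence neither the exponent $\sigma/2$ for $H^{1+\sigma}$ nor the power of the logarithm for $H^2$ can be improved. In the half-plane, therefore, \emph{the bound $\Err\lesssim\e^{1/2}$ holds for all $H^s$ data satisfying \eqref{data} exactly when $s>2$}. It fails even for some $w_0\in H^2_0\cap C^1(\overline\Omega)$.
\end{remark}

\subsection{Main ideas}
We construct no higher order profiles. Following Liu and Wang \cite{LW}, who adapted an idea of \cite{DZ}, we write the velocity as $c\K w+v$, where $\K$ solves a stationary Stokes problem and $v$ is smoother. The layer is a superposition of explicit heat profiles, as is usual for incompatible data (compare \cite{GK}). We smooth their amplitudes at the scale $\delta$.

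The main obstacle is that $\curl\K$ is a singular integral operator, so the maximum principle alone does not close the estimates. As in Vishik's work on the Euler equations \cite{Vi}, we use $B^0_{\infty,1}$ in place of $L^\infty$. We estimate this norm of the error by two different arguments. Below the frequency $1/\delta$, the diffusion is treated as a source in the transport equation. Above it, we use a gradient bound for the Dirichlet problem. For rough data we must first show that the velocity error is $O(\delta)$, which we do in $L^p$ and then in a H\"older norm.

The threshold $s=2$ has the following origin. The layer makes the outer flow slip along the wall at a speed of order $\delta$. The vorticity of this flow involves one derivative of the trace of $w^0$, and it drives the micro-rotation outside the layer.

Section 2 collects linear estimates. The approximate solution is built in Section 3, and both theorems are proved in Section 4. Proposition \ref{p:ex} is proved in Appendix \ref{app}.

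\section{Preliminaries}
From now on
\[
\gamma=\alpha/20,\qquad p=10/\gamma,\qquad q=9/8 .
\]
Note that $\delta\le\eta\lesssim\delta^\alpha=\delta^{20\gamma}$.

\subsection{Function spaces}
We refer to \cite{BCD} for the basic properties of Besov spaces. We have $B^0\subset L^\infty$ and $B^1\subset W^{1,\infty}$, and elements of $B^\gamma$ are multipliers of $B^0$ and of $B^\gamma$. If $0<s<n$ with $n$ an integer, then
\begin{equation}\label{sum}
\|g_j\|_{W^{k,\infty}}\le a_j2^{j(k-s)}\ \ (k=0,n)\quad\Longrightarrow\quad
\Big\|\sum_jg_j\Big\|_{B^s_{\infty,r}}\lesssim\|(a_j)\|_{\ell^r}.
\end{equation}
By the definitions,
\begin{equation}\label{Kf}
\|f\|_{(\delta)}\asymp\|f-f_\delta\|_{B^0}+\delta\|f_\delta\|_{B^1}\asymp\inf_{f=f_0+f_1}\big(\|f_0\|_{B^0}+\delta\|f_1\|_{B^1}\big).
\end{equation}
Thus a linear operator that is bounded on $B^0$ and on $B^1$ is bounded for $\|\cdot\|_{(\delta)}$, uniformly in $\delta$. Bernstein's inequality gives, for $k\ge1$,
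\begin{equation}\label{bern}
\delta\|f_\delta\|_\infty+\delta^k\|\nabla^kf_\delta\|_\infty\lesssim\|f\|_{(\delta)},\qquad
|f(x)-f(x')|\lesssim\Big(1+\frac{|x-x'|}\delta\Big)\|f\|_{(\delta)} .
\end{equation}

\begin{lemma}\label{l:split}
Let $0<\ell\le1$ and $f=f_1+f_2=f_3+f_4$. Then
\begin{align}
\|f\|_{B^{\gamma-1}}&\lesssim\|f_1\|_{B^{\gamma-1}}+\ell^{-\gamma}\|f_2\|_{W^{-1,\infty}}+\ell^{1-\gamma}\|f\|_\infty,\label{s1}\\
\|f\|_{B^0}&\lesssim\|f_1\|_{B^0}+\ell^{-1}\|f_2\|_{W^{-1,\infty}}+\|f_3\|_{B^0}+\ell\|f_4\|_{W^{1,\infty}} .\label{s2}
\end{align}
Moreover, $|f|\le e^{-d/\ell}$ implies $\|f\|_{W^{-1,\infty}}\lesssim\ell$.
\end{lemma}
\begin{proof}
We have $\|\Delta_jEg\|_\infty\lesssim2^{-jk}\|g\|_{W^{k,\infty}}$ for $k=-1,0,1$. For $2^j\le1/\ell$ use the decomposition $f_1+f_2$. For the other blocks use $f$ itself in \eqref{s1}, and $f_3+f_4$ in \eqref{s2}. The last assertion is dual to $\int e^{-d/\ell}|g|\lesssim\ell\|g\|_{W^{1,1}}$, which follows from the trace inequality on the level sets of $d$.
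\end{proof}

\subsection{The Stokes operator}
Let $\PP$ be the Helmholtz projection and let $\Lambda=1-\PP\Delta$, with Dirichlet conditions, act on $L^r_\sigma$, $1<r<\infty$. The following facts hold for both types of domain \cite{BM,Ga,Gi,GS}.
\begin{itemize}
\item The semigroup $e^{-t\Lambda}$ is analytic and has maximal regularity, and $\|\Lambda^\theta e^{-t\Lambda}\|\lesssim t^{-\theta}$ for $\theta\ge0$.
\item For $1/r<2\theta\le2$, $D(\Lambda^\theta)$ consists of the solenoidal fields in $H^{2\theta,r}$ with zero trace. In particular, $\|u\|_{B^s}\lesssim\|\Lambda^\theta u\|_p$ if $0\le s<2\theta-2/p$.
\item $\Lambda^{-k/2}$ maps $L^r_\sigma$ into $W^{k,r}$ for $k=1,2,3$. By duality, $\Lambda^{-1/2}\PP\di$ is bounded on $L^r$.
\end{itemize}

Let $X_r=(W^{1,r'}(\Omega))^*$ and $X=X_p$. Define $\K$ by
\[
\langle\K f,g\rangle=\langle f,\curl\Lambda^{-1}g\rangle,\qquad g\in L^{r'}_\sigma .
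\]
For functions, this means $\K f=-\Lambda^{-1}\PP\nabla^\perp f$. We have
\begin{equation}\label{KLp}
\|\K f\|_r\lesssim\|f\|_{X_r},\qquad\|\Lambda^{1/2}\K f\|_r\lesssim\|f\|_r,\qquad
\K(\Delta-1)\psi=\nabla^\perp\psi\quad(\psi\in H^2_0).
\end{equation}
If $u$ vanishes on $\pp\Omega$, we regard $\curl u$ and $\di(uw)$ as elements of $X_r$ by integrating by parts. Their norms are at most $\|u\|_r$ and $\|uw\|_r$. By Hardy's inequality, a transport equation with such a velocity may be tested with functions that do not vanish on $\pp\Omega$, so it holds in $X_r$.

\begin{lemma}\label{l:K}
If $s>0$, $1\le r\le\infty$ and $f\in L^2\cap L^\infty$, then $\|\K f\|_{B^s_{\infty,r}}\lesssim\|f\|_{B^{s-1}_{\infty,r}}$. In the half-plane, $\K f=\nabla^\perp\psi$, where $\psi=\pp_2\psi=0$ on $\pp\Omega$ and
\begin{equation}\label{H}
(\Delta-1)\psi=f-Hf,\qquad
\widehat{Hf}(\xi,x_2)=(|\xi|+\langle\xi\rangle)e^{-|\xi|x_2}\int_0^\infty e^{-\langle\xi\rangle y}\hat f(\xi,y)\dd y .
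\end{equation}
\end{lemma}
\begin{proof}
Write $\K f=\nabla^\perp\psi$. Then $(\Delta^2-\Delta)\psi=\Delta f$, the normal derivative of $\psi$ vanishes on $\pp\Omega$, and $\psi$ is constant on each boundary component. We take one of these constants to be zero.

Let $\Omega$ be bounded. The zero extension of a $W^{1,p'}$ function lies in $BV(\R^2)\subset B^{1-s}_{1,1}$. Hence the boundary constants are $\lesssim\|\K f\|_p\lesssim\|f\|_X\lesssim\|f\|_{B^{s-1}_{\infty,r}}$. For $t>1$, the Dirichlet problem for $\Delta^2-\Delta$ defines an isomorphism
\[
B^t_{\infty,r}(\Omega)\to B^{t-4}_{\infty,r}(\Omega)\times B^t_{\infty,r}(\pp\Omega)\times B^{t-1}_{\infty,r}(\pp\Omega)
\]
by \cite{FR} (see also \cite{Jo}). Take $t=s+1$.

Let $\Omega=\R^2_+$ and $\psi_1=(\Delta-1)^{-1}Ef\in B^{s+1}_{\infty,r}(\R^2)$. Since $s>0$, the traces $g_0$ of $\psi_1$ and $g_1$ of $\pp_2\psi_1$ belong to $B^{s+1}_{\infty,r}(\R)$ and $B^s_{\infty,r}(\R)$. Solving the differential equation in $x_2$ gives
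\[
\hat\psi=\hat\psi_1-m_0\hat g_0-m_1(\hat g_1+\langle\xi\rangle\hat g_0),
\]
where $m_0=e^{-\langle\xi\rangle x_2}$ and
\[
m_1=(|\xi|+\langle\xi\rangle)\big(e^{-|\xi|x_2}-e^{-\langle\xi\rangle x_2}\big)=x_2\int_0^1e^{-x_2(\tau\langle\xi\rangle+(1-\tau)|\xi|)}\dd\tau .
\]
On the $j$th dyadic block in $\xi$, the kernel of $\xi^{k_1}\pp_2^{k_2}m_i$ has $L^1$ norm $\lesssim2^{j(k_1+k_2-i)}$, uniformly in $x_2$. For $j\ge1$ this follows from the symbol estimates, using the second formula for $m_1$. For $j=0$ use the first formula: both exponentials are Fourier transforms of measures of mass at most one, and $|\xi|$ times a test function has an integrable inverse transform. Now \eqref{sum} bounds $\psi$ in $B^{s+1}_{\infty,r}$.

Finally, the transform of $f-(\Delta-1)\psi$ is a multiple of $e^{-|\xi|x_2}$. The transform of $(\Delta-1)\psi$ is orthogonal to $e^{-\langle\xi\rangle x_2}$ by the boundary conditions. This determines the multiple and proves \eqref{H}.
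\end{proof}

\subsection{Transport and diffusion}\label{ss:visc}
Let $u\in L^1_TB^{1+\gamma}\cap L^\infty_TL^\infty$ be solenoidal and vanish on $\pp\Omega$. Its flow preserves measure, fixes $\pp\Omega$ pointwise, and is of class $C^{1+\gamma}$ together with its inverse. The solution operator $S(t,s)$ of $\pp_t+u\cdot\nabla$ is therefore bounded on $W^{1,r}$, $W^{1,r}_0$ and $C^{1+\gamma}$. By duality and interpolation,
\begin{equation}\label{tr}
S(t,s)\text{ is bounded on $X$, on $W^{-1,\infty}$, and on $B^\theta$ for $-1<\theta\le1$.}
\end{equation}

\begin{lemma}\label{l:grad}
For $0<\e\le1$, the solution operator $S_\e(t,s)$ of $L=\pp_t+u\cdot\nabla-\e\Delta$ with zero Dirichlet data satisfies
\[
\|S_\e(t,s)f\|_\infty\le\|f\|_\infty,\qquad \delta\|\nabla S_\e(t,s)f\|_\infty\lesssim(t-s)^{-1/2}\|f\|_\infty .
\]
\end{lemma}
\begin{proof}
By approximation we may take $u$ smooth and $f\in C_c^\infty(\Omega)$. Let $s=0$, $\|f\|_\infty=1$, $g=S_\e(t,0)f$ and $A(t)=\int_0^t\|\nabla u\|_\infty$. The first bound is the maximum principle.

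Let $\varrho=x_2$ in the half-plane. In a bounded domain, let $-\Delta\varrho=1$ with $\varrho|_{\pp\Omega}=0$. Then $|\nabla\varrho|\ge c_0>0$ on a collar $\{\varrho\le r_0\}$, and $|u\cdot\nabla\varrho|\le C_0A'\varrho$. With $m(t)=c_0^{-1}(\e t)^{-1/2}e^{C_0A(t)}$, we have in the collar
\[
L\erf(m\varrho)\ge\erf'(m\varrho)\,m\varrho\Big(-\frac1{2t}+2\e m^2|\nabla\varrho|^2\Big)\ge0 .
\]
The function $\erf(m\varrho)$ is bounded below by a positive constant on $\{\varrho=r_0\}$, and it tends to $1$ as $t\to0$. Hence $|g|\lesssim\erf(m\varrho)$ in the collar, and $|\nabla g|\lesssim(\e t)^{-1/2}$ on $\pp\Omega$. Bernstein's function $\e te^{-2A}|\nabla g|^2+\frac12g^2$ is a subsolution for $L$, so this bound extends to $\Omega$.
\end{proof}

For fixed $\e>0$, problem \eqref{sys}--\eqref{bce} is semilinear and parabolic. It has a unique global solution of finite energy, smooth for $t>0$, by the usual two-dimensional theory (cf.\ \cite{Lu}). The energy identity
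\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|(u^\e,w^\e)\|_2^2+\mu_\e\|\nabla u^\e\|_2^2+\zeta\|\curl u^\e-2w^\e\|_2^2+\e\|\nabla w^\e\|_2^2=0
\]
gives
\begin{equation}\label{energy}
\|(u^\e,w^\e)\|_{L^\infty_TL^2}+\|\nabla u^\e\|_{L^2_TL^2}+\delta\|\nabla w^\e\|_{L^2_TL^2}\lesssim1 .
\end{equation}
The standard construction of mild solutions in $L^2\cap L^p$ shows that $\Lambda^\gamma u^\e\in C([0,T];L^p)$ and $\|(u^\e,w^\e)(t)\|_{H^{6/5,p}}\le C_\e t^{-3/5}$. Note that $H^{6/5,p}\subset B^1$. These $\e$-dependent bounds serve only to ensure that the quantities estimated below are finite.

\section{Construction of an approximate solution}
In Sections 3 and 4, $(u^0,w^0)$ is any bounded solution of \eqref{lim} on $[0,T]$ with data satisfying \eqref{data}. Constants may depend on $T$, on the norms of the data, and on the norms in the definition of a bounded solution. We assume that $\delta\max\{1,\sqrt T\}\le1$.

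\subsection{Asymptotic analysis}
Put $h=2\zeta(\curl u^0-cw^0)$. Then $(\pp_t+u^0\cdot\nabla+\kappa)w^0=h$. On $\pp\Omega$ this is an ordinary differential equation, so the solution of \eqref{wb} is
\begin{equation}\label{wbf}
w^b(x,z,t)=-e^{-\kappa t}\Theta\Big(\frac z{\sqrt t}\Big)w_0(x)-\int_0^te^{-\kappa(t-s)}\Theta\Big(\frac z{\sqrt{t-s}}\Big)h(x,s)\dd s,
\end{equation}
where $\Theta(z)=\erfc(z/2)$. The traces exist by Lemma \ref{l:outer} below. To describe the velocity induced by the layer we also need $\Theta_2(z)=\int_z^\infty(y-z)\Theta(y)\dd y$. It satisfies $\Theta_2''=\Theta$, and it has Gaussian decay together with all its derivatives.

Next let $v^0=u^0-c\K w^0$ and $\T=2\zeta c\curl\K-4\zeta$. Then \eqref{lim} becomes
\begin{align}
\pp_tv^0+\nu\Lambda v^0&=f^0:=\nu u^0-\PP(u^0\cdot\nabla u^0)-c\K\pp_tw^0,\label{v0}\\
\pp_tw^0+u^0\cdot\nabla w^0&=\T w^0+2\zeta\curl v^0 .\label{w0}
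\end{align}
The field $v^\e=u^\e-c_\e\K w^\e$ satisfies the analogue of \eqref{v0} with $\nu_\e$ and $c_\e$.

\subsection{Regularity of the outer and boundary layer profiles}
\begin{lemma}\label{l:outer}
For $0<t\le T$,
\begin{gather}
\|(u^0,w^0)\|_{B^\gamma}\lesssim1,\qquad\|u^0\|_{B^{1+\gamma}}+\|\Lambda^{1/2}v^0\|_p\lesssim t^{2\gamma-1/2},\label{o1}\\
\|v^0\|_{B^2}+\|\Lambda v^0\|_p\lesssim t^{3\gamma-1},\label{o2}\\
\|w^0\|_{(\delta)}\lesssim\eta,\qquad\|\nabla u^0\|_{(\delta)}+\|h\|_{(\delta)}\lesssim\eta\lambda(t).\label{o3}
\end{gather}
\end{lemma}
\begin{proof}
We omit the superscript $0$.

\emph{Step 1: the velocity.} The momentum equation has the form $\pp_tu+\nu\Lambda u=\nu u+\PP\di F$ with $F\in L^\infty_TL^p$. Also $u_0\in B^{\alpha(1-2/p)}_{p,\infty}\subset H^{8\gamma,p}$, so $\Lambda^{4\gamma}u_0\in L^p$. Maximal regularity gives $\nabla u\in L^2_TL^p$. Since $\|\pp_tw\|_X\lesssim1$, \eqref{KLp} yields $\|f\|_p\lesssim1+\|\Lambda^{1/2}v\|_p$. Duhamel's formula for \eqref{v0} and the singular Gronwall lemma \cite[Lemma 7.1.1]{He} now give
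\begin{equation}\label{vth}
\|f\|_p\lesssim t^{4\gamma-1/2},\qquad\|\Lambda^\theta v\|_p\lesssim t^{4\gamma-\theta}\quad(4\gamma\le\theta<1).
\end{equation}
In particular, $\|v\|_{B^\gamma}\lesssim1$ and $\|v\|_{B^{1+2\gamma}}\lesssim t^{2\gamma-1/2}$.

\emph{Step 2: H\"older continuity of $w$.} By Lemma \ref{l:K}, $\K w\in L^\infty_TB^1_{\infty,\infty}$. So $u$ is log-Lipschitz, with a norm $\|u\|_{LL}$ that is integrable in time. Its flow defines operators $S(t,s)$ that preserve the $L^2$ norm and map $C^{\gamma(s)}$ boundedly into $C^{\gamma(t)}$, where $\gamma(t)=2\gamma\exp(-C\int_0^t\|u\|_{LL})$. By uniqueness for the transport equation \cite{DL},
\begin{equation}\label{duh}
w(t)=S(t,0)w_0+\int_0^tS(t,s)\big(\T w+2\zeta\curl v\big)(s)\dd s .
\end{equation}
Regard this as a linear equation for $w$. The operator $\T$ is bounded on $L^2$, and on $L^2\cap C^\theta$ uniformly for $\gamma(T)\le\theta\le2\gamma$. Hence the Picard series converges in the norm $\sup_t\|\cdot\|_{L^2\cap C^{\gamma(t)}}$, and its sum is $w$ by uniqueness in $L^\infty_TL^2$. Lemma \ref{l:K} then gives $u\in L^1_TW^{1,\infty}$. We can therefore repeat the argument with the constant exponent $2\gamma$. This proves \eqref{o1}.

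\emph{Step 3: second derivatives of $v$.} By \eqref{o1}, $\pp_tw=-\di(uw)-4\zeta w+2\zeta\curl u$ is bounded in $B^{\gamma-1}$. Applying Lemma \ref{l:K} to difference quotients, we get $\|\K\pp_tw\|_{C^\gamma}\lesssim1$. Let $0<s<t$. Interpolation gives $\|w(t)-w(s)\|_\infty\lesssim(t-s)^\gamma$, and hence $\|w(t)-w(s)\|_p\lesssim(t-s)^{\gamma/2}$. From \eqref{vth} and Duhamel's formula on $[s,t]$,
\[
\|\Lambda^{1/2}(v(t)-v(s))\|_p\lesssim(t-s)^\gamma s^{3\gamma-1/2}.
\]
Consequently
\[
\|f(t)-f(s)\|_p\lesssim(1+\|\nabla u(s)\|_p)\|u(t)-u(s)\|_{W^{1,p}}+\|w(t)-w(s)\|_p\lesssim(t-s)^{\gamma/2}s^{7\gamma-1}.
\]
Inserting this into
\[
\pp_tv=e^{-t\nu\Lambda}f(t)-\nu\Lambda e^{-t\nu\Lambda}v(0)+\int_0^t\nu\Lambda e^{-(t-s)\nu\Lambda}\big(f(t)-f(s)\big)\dd s,
\]
we find $\|\pp_tv\|_{C^{\gamma/4}}\lesssim\|\Lambda^{\gamma/4}\pp_tv\|_p\lesssim t^{3\gamma-1}$. By \eqref{v0}, $\|\Lambda v\|_p\lesssim t^{3\gamma-1}$. Moreover,
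\[
\nu\Lambda v=\PP\big(\nu u-u\cdot\nabla u-\pp_tv-c\K\pp_tw\big),
\]
and the field in parentheses is $O(t^{3\gamma-1})$ in $L^p\cap C^{\gamma/4}$. The local Schauder estimates for the stationary Stokes system \cite{ADN} give $\|v\|_{C^{2+\gamma/4}}\lesssim t^{3\gamma-1}$. This proves \eqref{o2}.

\emph{Step 4.} By \eqref{tr}, Lemma \ref{l:K} and \eqref{Kf}, the operators $S(t,s)$ and $\nabla\K$ are bounded for $\|\cdot\|_{(\delta)}$. Also $\|\nabla v\|_{(\delta)}\lesssim\delta t^{3\gamma-1}$ by \eqref{o2}. Gronwall's lemma applied to \eqref{duh} gives \eqref{o3}.
\end{proof}

For $f\in L^2\cap B^\gamma$ and $0<\ell\le\delta\sqrt T$, define a layer of width $\ell$, its approximate stream function, and the remaining velocity by
\[
\beta_\ell[f]=f_\delta\,\Theta(d/\ell),\qquad\psi_\ell[f]=\ell^2f_\delta\,\Theta_2(d/\ell),\qquad
Y_\ell[f]=\K\beta_\ell[f]-\nabla^\perp\psi_\ell[f].
\]

\begin{lemma}\label{l:layer}
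We have $\|Y_\ell[f]\|_{B^s}\lesssim\ell\|f\|_{B^s}$ for $s\in\{\gamma,1\}$. Moreover,
\begin{equation}\label{lay}
\|Y_\ell[f]\|_{B^1}\lesssim\|f\|_{(\delta)},\qquad|\Delta\psi_\ell[f]-\beta_\ell[f]|\lesssim\|f\|_{(\delta)}e^{-d/\delta}.
\end{equation}
\end{lemma}
\begin{proof}
Let $n_s=\sum_{2^j\le1/\delta}2^{js}\|\Delta_jEf\|_\infty$. Then $n_s\le\|f\|_{B^s}$, $\delta n_1\le\|f\|_{(\delta)}$ and $n_1\le\delta^{s-1}n_s$. The remainder $r=(\Delta-1)\psi_\ell-\beta_\ell$ equals
\[
(|\nabla d|^2-1)f_\delta\Theta+\ell(2\nabla d\cdot\nabla f_\delta+f_\delta\Delta d)\Theta_2'+\ell^2\Theta_2(\Delta-1)f_\delta,
\]
with the profiles evaluated at $d/\ell$. Since $|\nabla d|=1$ near $\pp\Omega$, we get $|r|+\ell|\nabla r|\lesssim\ell n_1e^{-d^2/8\ell^2}$. This gives the second bound in \eqref{lay}. By Lemma \ref{l:split}, it also gives $\|r\|_{B^{s-1}}\lesssim\ell^{2-s}n_1\lesssim\ell n_s$.

The function
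\[
\tilde\psi=\ell^2\Theta_2(0)f_\delta+\ell\,\Theta_2'(0)\sum_{2^j\le1/\delta}d\,e^{-2^jd}\Delta_jEf
\]
has the same value and gradient as $\psi_\ell$ on $\pp\Omega$, and $\|\tilde\psi\|_{B^{s+1}}\lesssim\ell n_s$ by \eqref{sum}. Applying \eqref{KLp} to $\psi_\ell-\tilde\psi\in H^2_0$, we obtain
\[
Y_\ell[f]=-\nabla^\perp\tilde\psi+\K\big((\Delta-1)\tilde\psi-r\big).
\]
Lemma \ref{l:K} now gives $\|Y_\ell[f]\|_{B^s}\lesssim\ell n_s$, and the remaining bounds follow.
\end{proof}

\subsection{Construction of the approximate solution}
In analogy with \eqref{wbf}, set
\begin{equation}\label{beta}
\beta(t)=-e^{-\kappa t}\beta_{\delta\sqrt t}[w_0]-\int_0^te^{-\kappa(t-s)}\beta_{\delta\sqrt{t-s}}[h(s)]\dd s .
\end{equation}
Define $U^b$ and $Y$ by the same formula, with $\nabla^\perp\psi_\ell$ and $Y_\ell$ in place of $\beta_\ell$. Then $\K\beta=U^b+Y$. Lemmas \ref{l:outer} and \ref{l:layer}, together with \eqref{Kf} and \eqref{bern}, give
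\begin{gather}
|\beta|+|\nabla U^b|+\delta^{-1}|U^b|\lesssim e^{-d/\delta},\qquad
|\beta-w^b_\e|+|\curl U^b-\beta|\lesssim\eta e^{-d/\delta},\label{b1}\\
\|Y\|_{B^\gamma}\lesssim\delta,\qquad\|Y\|_{B^1}+\|\nabla(U^b\cdot\nabla d)\|_\infty\lesssim\eta.\label{b2}
\end{gather}
For the last term we used $\nabla^\perp\psi_\ell[f]\cdot\nabla d=\ell^2\Theta_2(d/\ell)\nabla^\perp f_\delta\cdot\nabla d$.

We also smooth the outer profile. Set $u^0$ equal to zero outside $\Omega$ and within distance $2\delta$ of $\pp\Omega$, and mollify with a kernel supported in a ball of radius $\delta$. The resulting field $\bar u$ vanishes near $\pp\Omega$, and
\[
\|\bar u-u^0\|_\infty+\delta\|\nabla\bar u\|_\infty+\delta^2\|\nabla^2\bar u\|_\infty\lesssim\delta\|\nabla u^0\|_\infty .
\]
Let $\bar w$ solve
\begin{equation}\label{wbar}
(\pp_t+\bar u\cdot\nabla+\kappa)\bar w=h_\delta,\qquad\bar w(0)=(w_0)_\delta .
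\end{equation}
We estimate $\nabla\bar w$, $\nabla^2\bar w$ and $\bar w-w^0$ along characteristics, in this order. By \eqref{bern} and \eqref{o3},
\begin{equation}\label{wbar2}
\delta\|\nabla\bar w\|_\infty+\delta^2\|\nabla^2\bar w\|_\infty+\|\bar w-w^0\|_\infty\lesssim\eta .
\end{equation}
Since $\Theta(0)=1$, we have $\bar w+\beta=0$ on $\pp\Omega$.

The total errors are $U=u^\e-u^0$ and $W=w^\e-w^0$. After removing the layers we are left with
\[
U^I=U-c_\e U^b,\qquad\tilde w=w^\e-\beta,\qquad Q=\tilde w-w^0,\qquad R=\tilde w-\bar w .
\]
We shall use $Q$ at low frequencies and $R$ at high frequencies. With $V=v^\e-v^0$,
\begin{equation}\label{UI}
U=c_\e\K W+(c_\e-c)\K w^0+V,\qquad U^I=c_\e(Y+\K Q)+(c_\e-c)\K w^0+V .
\end{equation}
Here $|c_\e-c|+|\nu_\e-\nu|\lesssim\delta$. Using $4\zeta=\kappa+2\zeta c$, we obtain the error equations
\begin{align}
(\pp_t+u^0\cdot\nabla+4\zeta)Q&=2\zeta\curl U^I-\di(U^Iw^0)+\mathcal N,\qquad Q(0)=0,\label{Q}\\
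(\pp_t+u^0\cdot\nabla-\e\Delta)R&=G,\qquad R|_{\pp\Omega}=0,\qquad R(0)=w_0-(w_0)_\delta,\label{R}
\end{align}
where
\begin{align*}
J&=-(\pp_t+\kappa-\e\Delta)\beta-u^\e\cdot\nabla\beta+2\zeta(c_\e\curl U^b-c\beta),\\
\mathcal N&=J+\e\Delta\tilde w-c_\e U^b\cdot\nabla\tilde w-\di(U^IQ),\\
G&=J-U\cdot\nabla\tilde w-4\zeta Q+2\zeta\curl U^I\\
&\qquad+(h-h_\delta)-\kappa(w^0-\bar w)-(u^0-\bar u)\cdot\nabla\bar w+\e\Delta\bar w .
\end{align*}
For fixed $\e$ we have $R\in L^\infty_TL^2\cap L^2_TH^1_0$ and $G\in L^1_T(L^2\cap L^\infty)$. Hence $R$ is given by Duhamel's formula with the operator $S_\e$ of $u^0$.

\section{Justification of the vanishing angular viscosity limit}
Put
\[
Z_1(t)=\|R\|_\infty+\delta\|\nabla R\|_\infty,\qquad Z(t)=Z_1(t)+\|U^I\|_{B^1}.
\]
By \eqref{wbar2}, $\|Q\|_\infty+\delta\|\nabla\tilde w\|_\infty\lesssim Z_1+\eta$.

\subsection{Estimates of the source terms}
\begin{lemma}\label{l:source}
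We have $|J|\lesssim(Z+\eta\lambda)e^{-d/\delta}$, and
\begin{equation}\label{NG}
\|\mathcal N\|_{W^{-1,\infty}}\lesssim\delta(Z+\eta\lambda)+\|U^I\|_\infty\|Q\|_\infty,\qquad
\|G\|_\infty\lesssim\big(1+\delta^{-1}\|U\|_\infty\big)(Z+\eta\lambda).
\end{equation}
\end{lemma}
\begin{proof}
The last term of $J$ is controlled by \eqref{b1}. For the first, let $\ell=\delta\sqrt\tau$. Then
\[
(\pp_\tau-\e\Delta)\beta_\ell[f]=\frac{1-|\nabla d|^2}{\tau}f_\delta\Theta''-\frac\delta{\sqrt\tau}(2\nabla d\cdot\nabla f_\delta+f_\delta\Delta d)\Theta'-\delta^2\Theta\,\Delta f_\delta .
\]
Since $|1-|\nabla d|^2|\lesssim d$, this is $\lesssim\tau^{-1/2}\|f\|_{(\delta)}e^{-d/\delta}$. No boundary term arises when \eqref{beta} is differentiated in time, because $\beta_\ell[f]\to0$ in $\Omega$ as $\ell\to0$. By \eqref{o3}, the first term of $J$ is $\lesssim\eta\lambda e^{-d/\delta}$.

For the convection term, \eqref{beta} gives
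\[
|u^\e\cdot\nabla\beta|\lesssim\Big(\frac\eta\delta|u^\e|+\frac{|u^\e\cdot\nabla d|}d\Big)e^{-2d/\delta}.
\]
Here $|u^\e|\lesssim d\|\nabla u^\e\|_\infty\lesssim d(\lambda+Z)$. Since $U=0$ on $\pp\Omega$, \eqref{b2} gives $|U\cdot\nabla d|\lesssim d(Z+\eta)$. The gradient of $u^0\cdot\nabla d$ vanishes on $\pp\Omega$, because $u^0$ is solenoidal and vanishes there. Thus $|u^0\cdot\nabla d|\lesssim d(1+d/\delta)\eta\lambda$ by \eqref{bern} and \eqref{o3}. This proves the bound for $J$.

The terms $J$ and $U^b\cdot\nabla\tilde w$ in $\mathcal N$ are estimated by the last assertion of Lemma \ref{l:split}. The other two are in divergence form. The bound for $G$ follows from \eqref{o3} and \eqref{wbar2}.
\end{proof}

Let $T_1\in(0,T]$ be the largest time such that
\begin{equation}\label{boot}
\int_0^{T_1}\big(\|G\|_\infty+\|U^I\|_{B^1}\big)\dd t+\sup_{t\le T_1}\|U(t)\|_\infty\le\delta^\gamma .
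\end{equation}
The left side is continuous in $T_1$ and vanishes at $T_1=0$. Until the end of Section \ref{ss:err} we work on $[0,T_1]$, with constants independent of $T_1$. Lemma \ref{l:grad} gives
\begin{equation}\label{Z1}
\|R(t)\|_\infty\lesssim\eta+\int_0^t\|G\|_\infty\dd s,\qquad
Z_1(t)\lesssim\eta t^{-1/2}+\int_0^t(t-s)^{-1/2}\|G\|_\infty\dd s .
\end{equation}
Therefore
\begin{equation}\label{boot2}
\|Q\|_{L^\infty_{T_1}L^\infty}+\delta\|\nabla\tilde w\|_{L^q_{T_1}L^\infty}+\|Z\|_{L^1(0,T_1)}\lesssim\delta^\gamma,\qquad
\|(u^\e,w^\e)\|_{L^\infty_{T_1}L^\infty}\lesssim1 .
\end{equation}

\begin{lemma}\label{l:flux}
$\|\e\Delta w^\e\|_{L^q_{T_1}X}\lesssim\delta$.
\end{lemma}
\begin{proof}
By Green's formula and the trace theorem, it suffices to show that $\e\|\nabla w^\e\|_{L^q_{T_1}L^p(\Sigma)}\lesssim\delta$ for $\Sigma=\Omega$ and for $\Sigma=\pp\Omega$.

We have $|\nabla\beta_\ell[f]|\lesssim\ell^{-1}(|f_\delta|+\delta|\nabla f_\delta|)$. The expression in parentheses is $\lesssim\delta^{-1}\|f\|_2$ in $L^2(\Sigma)$. It is $\lesssim\|f\|_{L^2\cap B^\gamma}$ in $L^p(\Sigma)$, since $L^2\cap B^\gamma\subset B^{1/p}_{p,1}$. Hence
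\[
\e\|\nabla\beta\|_{L^q_{T_1}L^p(\Sigma)}\lesssim\delta,\qquad\|\nabla\beta\|_{L^q_{T_1}L^2(\Sigma)}\lesssim\delta^{-2}.
\]
By \eqref{energy} and \eqref{boot2}, $(\pp_t-\e\Delta)w^\e$ is $O(\delta^{-1})$ in $L^1_{T_1}L^2$. The Dirichlet semigroup $e^{\e t\Delta}$ maps $L^2$ into $H^{7/4}$ with norm $\lesssim(\e t)^{-7/8}$, and $q<8/7$. So $\|w^\e\|_{L^q_{T_1}H^{7/4}}\lesssim\delta^{-3}$, and consequently $\|\nabla\tilde w\|_{L^q_{T_1}L^2(\Sigma)}\lesssim\delta^{-3}$. Interpolation with \eqref{boot2} gives
\[
\e\|\nabla\tilde w\|_{L^q_{T_1}L^p(\Sigma)}\lesssim(\delta^{1+\gamma})^{1-2/p}\delta^{-2/p}\le\delta .\qedhere
\]
\end{proof}

\subsection{Estimates for the error terms}\label{ss:err}
\begin{lemma}\label{l:Lp}
$\|W\|_X+\|U\|_p+\|\Lambda^\gamma V\|_p\lesssim\delta$ on $[0,T_1]$.
\end{lemma}
\begin{proof}
Let $y=\delta+\|W\|_X+\|\Lambda^\gamma V\|_p$. By \eqref{UI}, $\|U\|_p\lesssim y$. We have $W(0)=0$ and
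\begin{equation}\label{W}
\pp_tW+\di(u^0W)=\Gamma:=\e\Delta w^\e-\di(Uw^\e)+2\zeta\curl U-4\zeta W,
\end{equation}
where $\|\Gamma\|_X\lesssim\|\e\Delta w^\e\|_X+y$. By \eqref{tr} and Lemma \ref{l:flux}, $\|W(t)\|_X\lesssim\delta+\int_0^ty$.

Subtracting the equations for $v^\e$ and $v^0$ gives
\begin{equation}\label{V}
\pp_tV+\nu_\e\Lambda V=F_1+F_2+F_3,\qquad V(0)=(c-c_\e)\K w_0,
\end{equation}
with
\begin{align*}
F_1&=(\nu-\nu_\e)\Lambda v^0,\qquad F_2=-\PP(U\cdot\nabla u^\e+u^0\cdot\nabla U)+c_\e\K\di(u^0W),\\
F_3&=\nu_\e u^\e-\nu u^0-c_\e\K\Gamma-(c_\e-c)\K\pp_tw^0 .
\end{align*}
By \eqref{KLp}, $\|\Lambda^{1/2}V(0)\|_p\lesssim\delta$ and $\|F_3\|_p\lesssim y+\|\e\Delta w^\e\|_X$. For $g\in L^{p'}_\sigma$,
\[
|\langle\Lambda^{-1/2}\K\di(u^0W),g\rangle|=|\langle W,u^0\cdot\nabla\curl\Lambda^{-3/2}g\rangle|\lesssim\|W\|_X\|u^0\|_{W^{1,\infty}}\|g\|_{p'} .
\]
Writing the convection terms in divergence form and using \eqref{o1}, we get $\|\Lambda^{-1/2}(F_1+F_2)\|_p\lesssim t^{2\gamma-1/2}y$. Since $\gamma q'<1$, Duhamel's formula and Lemma \ref{l:flux} give
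\[
y(t)\lesssim\delta+\int_0^t(t-s)^{-1/2-\gamma}s^{2\gamma-1/2}y(s)\dd s .
\]
The two exponents add up to $\gamma-1>-1$. Hence $y\lesssim\delta$ by \cite[Lemma 7.1.2]{He}.
\end{proof}

\begin{lemma}\label{l:Hol}
$\|U^I\|_{B^\gamma}+\|U\|_\infty\lesssim\delta$ on $[0,T_1]$.
\end{lemma}
\begin{proof}
Apply Duhamel's formula to \eqref{Q} and use \eqref{tr}. The first two terms on the right contribute at most $C\int_0^t\|U^I\|_{B^\gamma}$ in $B^{\gamma-1}$. By \eqref{NG} and \eqref{boot2}, the term $\mathcal N$ contributes at most $C\delta^\gamma(\delta+\int_0^t\|U^I\|_\infty)$ in $W^{-1,\infty}$. Since $\|Q\|_\infty\lesssim\delta^\gamma$, inequality \eqref{s1} with $\ell=\delta$ gives
\[
\|Q(t)\|_{B^{\gamma-1}}\lesssim\delta+\int_0^t\|U^I\|_{B^\gamma}\dd s .
\]
On the other hand, $\|U^I\|_{B^\gamma}\lesssim\delta+\|Q\|_{B^{\gamma-1}}$ by \eqref{UI}, \eqref{b2} and Lemmas \ref{l:K} and \ref{l:Lp}. Gronwall's lemma bounds $U^I$, and \eqref{b1} then bounds $U$.
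\end{proof}

\begin{lemma}\label{l:B0}
$\|Z\|_{L^1(0,T_1)}+\|G\|_{L^1_{T_1}L^\infty}\lesssim\eta$.
\end{lemma}
\begin{proof}
Rewrite \eqref{Q} as
\begin{equation}\label{Q2}
(\pp_t+u^0\cdot\nabla+4\zeta)Q=2\zeta\curl U^I-U^I\cdot\nabla w^0_\delta+\mathcal N',
\end{equation}
where $\mathcal N'=\mathcal N-\di\big(U^I(w^0-w^0_\delta)\big)$. By Lemma \ref{l:Hol}, \eqref{o3} and \eqref{NG},
\begin{equation}\label{N2}
\|U^I\cdot\nabla w^0_\delta\|_{B^0}\lesssim\|U^I\|_{B^\gamma}\|w^0_\delta\|_{B^1}\lesssim\eta,\qquad
\delta^{-1}\|\mathcal N'\|_{W^{-1,\infty}}+\|G\|_\infty\lesssim Z+\eta\lambda .
\end{equation}
Write $Q=Q_1+Q_2$, where $Q_2$ is the Duhamel integral of $\mathcal N'$ in \eqref{Q2}. Then
\begin{equation}\label{Q12}
\|Q_1(t)\|_{B^0}+\delta^{-1}\|Q_2(t)\|_{W^{-1,\infty}}\lesssim\eta+\int_0^tZ\dd s .
\end{equation}
We also have $Q=(w^0_\delta-w^0)+(\tilde w-w^0_\delta)$. The first part is $O(\eta)$ in $B^0$, and the second is $O((Z_1+\eta)/\delta)$ in $W^{1,\infty}$. By \eqref{s2}, $\|Q(t)\|_{B^0}\lesssim\eta+Z_1(t)+\int_0^tZ$. Hence \eqref{UI}, \eqref{b2} and Lemma \ref{l:K} give
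\begin{equation}\label{UI1}
\|U^I(t)\|_{B^1}\lesssim\eta+Z_1(t)+\int_0^tZ\dd s+\|\Lambda^{3/4}V(t)\|_p .
\end{equation}

We return to \eqref{V}. By \eqref{o2} and Lemmas \ref{l:flux} and \ref{l:Lp}, $\|F_1\|_p+\|F_3\|_p\lesssim\delta\lambda$. Next, $|\nabla U|+|W|\lesssim e^{-d/\delta}+Z+\eta$, and $\|u^0e^{-d/\delta}\|_p\lesssim\delta\|\nabla u^0\|_p$ by Hardy's inequality. Thus
\[
\|F_2\|_p\lesssim\|U\|_p\|\nabla u^\e\|_\infty+\big\||u^0|(|\nabla U|+|W|)\big\|_p\lesssim Z+\eta\lambda .
\]
Combining Duhamel's formula for $V$ with \eqref{Z1}, \eqref{N2} and \eqref{UI1}, we arrive at
\[
Z(t)\lesssim\eta t^{-1/2}+\int_0^t(t-s)^{-3/4}(Z+\eta\lambda)(s)\dd s .
\]
Multiply by $e^{-At}$ and integrate over $(0,T_1)$. The weighted kernel has integral $O(A^{-1/4})$, so for a large constant $A$ we obtain $\|Z\|_{L^1}\lesssim\eta$. The bound for $G$ follows from \eqref{N2}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
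By Lemmas \ref{l:Hol} and \ref{l:B0}, the left side of \eqref{boot} is $O(\eta)=O(\delta^{20\gamma})$. Hence $T_1=T$ for small $\e$, and Lemma \ref{l:Hol} gives \eqref{m1}. Next,
\begin{align*}
w^\e-w^0-w^b_\e&=R+(\bar w-w^0)+(\beta-w^b_\e),\\
\curl U-cw^b_\e&=\curl U^I+(c_\e\curl U^b-c\beta)+c(\beta-w^b_\e).
\end{align*}
So \eqref{m2} follows from \eqref{Z1}, \eqref{wbar2}, \eqref{b1} and Lemma \ref{l:B0}.

Finally, $\|\Delta_jEw_0\|_\infty\lesssim2^{-j\sigma}$ if $w_0\in C^\sigma$, and the same bound holds with $\sigma=1$ if $w_0$ is Lipschitz. The sequence $2^j\|\Delta_jEw_0\|_\infty$ is summable if $w_0\in B^1$, and square summable if $w_0\in H^2$. Summing in the definition of $\|w_0\|_{(\delta)}$ gives \eqref{rates}.\qed

\subsection{Proof of Theorem \ref{t:sharp}}
\begin{proof}[Proof of {\rm(i)}]
For $x\in\pp\Omega$ let
\[
M(x,t)=\int_0^\infty w^b(x,z,t)\dd z=-\int_0^t\frac{e^{-\kappa(t-s)}}{\sqrt{\pi(t-s)}}\,w^0(x,s)\dd s .
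\]
This function is continuous. It is not identically zero, because the Abel transform is injective. On $\pp\Omega$ we have $U^I=-c_\e U^b$. Since $\Theta_2'(0)=-\int_0^\infty\Theta$, it follows that $U^I/\delta\to cM\nabla^\perp d$ uniformly on $\pp\Omega\times[0,T]$.

By Lemmas \ref{l:Lp} and \ref{l:Hol} and \eqref{b1}, every sequence $\e\to0$ has a subsequence along which $U/\delta$ and $U^I/\delta$ converge weakly-$*$ to the same solenoidal field $u^1\in L^\infty_T(L^p\cap C^\gamma)$. The uniform H\"older bound shows that $u^1=cM\nabla^\perp d$ on $\pp\Omega$. Thus $u^1\ne0$, which proves the first assertion.

Now let $\Omega$ be simply connected, and suppose that $\Err=o(\delta)$ along such a subsequence. Then $W/\delta\to0$ locally uniformly in $\Omega\times[0,T]$. Dividing \eqref{W} by $\delta$ and passing to the limit in distributions, we get $2\zeta\curl u^1=\di(w^0u^1)$. For almost every $t$, write $u^1=\nabla^\perp\psi$ with $\psi|_{\pp\Omega}=0$. Then
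\[
2\zeta\Delta\psi=\di(w^0\nabla^\perp\psi).
\]
We have $\nabla\psi\in L^2$. In the half-plane this holds because $w^0u^1\in L^2\cap L^p$ and the Dirichlet problem has only one solution with gradient in $L^p$. Testing with $\psi$ gives $2\zeta\|\nabla\psi\|_2^2=\int w^0\nabla^\perp\psi\cdot\nabla\psi=0$. This contradicts $u^1\ne0$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We test the equation for $Q$ at a distance $\rho\gg\delta$ from the wall, and show that $\curl Y$ dominates the other sources for short times.

\emph{Step 1: setting.} Let $0<a\le1$. After dividing the unknowns by $a$, we may take the data $(0,\varpi)$ and multiply both convection terms in \eqref{sys} and \eqref{lim} by $a$. All the preceding proofs, and Appendix \ref{app}, apply to this system with $\alpha=\sigma/2$ and with constants independent of $a$. In particular, the limit solution exists on an interval $[0,T]$, $T\le1$, that does not depend on $a$.

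Since $\|\phi_j\|_{B^s}\lesssim2^{js}$ for $0\le s\le1$, we have $\delta+\|\varpi\|_{(\delta)}\lesssim\delta N_\delta\lesssim\delta^\alpha$. So we may use $\eta=\delta N_\delta$ throughout, and the upper bound follows.

For the lower bound, we replace the initial value in \eqref{wbar} by $\sum_{2^j\le1/\delta}b_j\phi_j$ and omit the first term of \eqref{beta}, also in $U^b$ and $Y$. Both $\varpi$ and this sum vanish on $\pp\Omega$. Hence \eqref{b1}, \eqref{b2}, \eqref{wbar2}, $R|_{\pp\Omega}=0$ and $\|R(0)\|_\infty\lesssim\eta$ remain true, and so do all the later estimates.

Let $0<\tau\le T$, $K\ge1$ and $\rho=K\delta$, with $\delta$ so small that $\rho\le\frac12$. The constants in Steps 2--4 do not depend on $\tau$, $K$ or $a$. Put
\[
\Phi=\rho^{-2}\phi(\cdot/\rho),\qquad\mathfrak e=(K^{\gamma-1}+a)\eta+\delta .
\]
For $k=0,1$ define
\begin{align*}
|f|_k&=\sum_j2^{jk}\min\{1,(2^j\rho)^{\gamma-1}\}\|\Delta_jEf\|_\infty\\
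&\asymp\inf_{f=f_1+f_2}\big(\|f_1\|_{B^k}+\rho^{\gamma-1}\|f_2\|_{B^{k+\gamma-1}}\big).
\end{align*}
As in \eqref{Kf}, the infimum is attained up to a constant by frequency truncation. By \eqref{tr} and Lemmas \ref{l:K} and \ref{l:layer}, the operators $S(t,s)$ and $\T$ are bounded for both norms, and
\[
|\K f|_1\lesssim|f|_0,\qquad|Y_\ell[f]|_1\lesssim\ell|f|_1 .
\]
Also $|\langle f,\Phi\rangle|\lesssim|f|_0$, since $\|\Phi\|_1+\rho\|\nabla\Phi\|_1\lesssim1$.

\emph{Step 2: the outer solution for short times.} On the support of $\phi_j$ we have $|u^0|\lesssim2^{-j}\|\nabla u^0\|_\infty$. Interpolating between $L^\infty$ and $C^{1+\gamma}$, we find $\|u^0\cdot\nabla\phi_j\|_{B^s}\lesssim2^{js}\|u^0\|_{B^{1+\gamma}}$ for $s\in\{\gamma,1\}$. Split the series for $\varpi$ at $2^j=1/\rho$. Since $\gamma<\sigma$, we get
\[
|\varpi|_1\lesssim N_\rho,\qquad|u^0\cdot\nabla\varpi|_1\lesssim\lambda N_\rho .
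\]
By \eqref{duh} and \eqref{o2}, $|w^0|_1\lesssim N_\rho$. The difference $w^0-\varpi$ has zero initial value and solves the transport equation with source $\T w^0+2\zeta\curl v^0-au^0\cdot\nabla\varpi$. Hence $|w^0(t)-\varpi|_1\lesssim(t+a)N_\rho+1$.

Now $h=(\T+\kappa)w^0+2\zeta\curl v^0$. With $h_0=(\T+\kappa)\varpi=2\zeta c(\curl\K-1)\varpi$, we obtain
\begin{equation}\label{hh}
\int_0^t|h|_1\dd s\lesssim tN_\rho+1,\qquad\int_0^t|h-h_0|_1\dd s\lesssim(t^2+a)N_\rho+1 .
\end{equation}
In particular, $|Y(t)|_1\lesssim t^{3/2}\delta N_\rho+\delta$.

\emph{Step 3: the remainders.} The term $F_2$ in \eqref{V} and the term $U^I\cdot\nabla w^0_\delta$ in \eqref{Q2} now carry the factor $a$. The proof of Lemma \ref{l:B0} therefore gives
\[
\|V\|_{L^1_TB^1}\lesssim\delta+a\eta,\qquad|Q_1(t)|_0\lesssim a\eta+\int_0^t|U^I|_1\dd s .
\]
By \eqref{Q12} and $\|Q\|_\infty\lesssim\eta$, we have $\|Q_2\|_{W^{-1,\infty}}\lesssim\delta\eta$ and $\|Q_2\|_\infty\lesssim\eta$. Then \eqref{s1} gives $|Q_2|_0\le\rho^{\gamma-1}\|Q_2\|_{B^{\gamma-1}}\lesssim K^{\gamma-1}\eta$. Using \eqref{UI} and Gronwall's lemma, we obtain $|Q(t)|_0\lesssim t^{5/2}\delta N_\rho+\mathfrak e$. Hence
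\begin{equation}\label{rem}
\int_0^\tau|U^I-c_\e Y|_1\dd t\lesssim\tau^{7/2}\delta N_\rho+\mathfrak e .
\end{equation}

Test \eqref{Q2} with $\Phi$ and integrate over $(0,\tau)$. On the support of $\Phi$ we have $|Q|\lesssim\Err+e^{-K}\eta$ by \eqref{b1}. Moreover $\|u^0\cdot\nabla\Phi\|_1\lesssim\lambda$, and $\mathcal N'$ contributes $O(\delta\eta/\rho)$. Thus $|\int_0^\tau\langle\curl U^I,\Phi\rangle\dd t|\lesssim\Err+\mathfrak e$. By \eqref{rem} and \eqref{hh},
\begin{equation}\label{test}
\Big|\int_0^\tau\!\!\int_0^te^{-\kappa(t-s)}\big\langle\curl Y_{\delta\sqrt{t-s}}[h_0],\Phi\big\rangle\dd s\dd t\Big|\lesssim\Err+\tau^{7/2}\delta N_\rho+\mathfrak e .
\end{equation}

\emph{Step 4: the main term.} Let $\ell\le\delta$ and write $\K\beta_\ell[h_0]=\nabla^\perp\psi$ as in \eqref{H}. Then
\[
\curl Y_\ell[h_0]=-H\beta_\ell[h_0]+\psi+\big(\beta_\ell[h_0]-\Delta\psi_\ell[h_0]\big).
\]
On the support of $\Phi$, Lemma \ref{l:layer} shows that $|\psi|\le2\rho\|\K\beta_\ell[h_0]\|_\infty\lesssim\delta$ and that the last term is $O(e^{-K}\eta)$. So $\langle\curl Y_\ell[h_0],\Phi\rangle=-\langle\beta_\ell[h_0],H^*\Phi\rangle+O(\mathfrak e)$, where
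\[
\widehat{H^*\Phi}(\xi,x_2)=(|\xi|+\langle\xi\rangle)e^{-\langle\xi\rangle x_2}\int_0^\infty e^{-|\xi|y}\hat\Phi(\xi,y)\dd y .
\]
The two exponentials act as contractions on $L^1(\R)$, so $\|H^*\Phi(\cdot,x_2)\|_{L^1(\R)}\lesssim1/\rho$. By \eqref{Kf} and \eqref{bern}, $|(h_0)_\delta(x)-h_0(x_1,0)|\lesssim\eta(1+x_2/\delta)$. We may therefore replace $(h_0)_\delta$ by $h_0(x_1,0)$, with an error $O(\eta/K)$. By \eqref{H}, $h_0(x_1,0)=-2\zeta c\,H\varpi(x_1,0)$. Plancherel's theorem now gives
\[
\langle\curl Y_\ell[h_0],\Phi\rangle=\frac{\zeta c}{\pi}\sum_{j\ge1}b_j\int_\R\widehat{H\phi_j}(\xi,0)\int_0^\infty\Theta(y/\ell)\,\widehat{H^*\Phi}(\xi,y)\dd y\dd\xi+O(\mathfrak e).
\]
Every factor in this sum is nonnegative, by the choice of $\phi$. For $|\xi|\le2^j\le1/\rho$ we have $\widehat{H\phi_j}(\xi,0)\gtrsim|\xi|4^{-j}$, and the inner integral is $\gtrsim|\xi|\ell$. The $j$th term is thus $\gtrsim\ell\,2^jb_j$, and the sum is $\gtrsim\ell N_\rho$. Inserting this into \eqref{test}, we obtain
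\begin{equation}\label{final}
\tau^{5/2}\delta N_\rho\le C\big(\Err+\tau^{7/2}\delta N_\rho+\mathfrak e\big).
\end{equation}

\emph{Step 5: choice of the parameters.} For fixed $K$ and $\delta\to0$, \eqref{example} gives $N_\rho\to\infty$ and $\limsup N_\delta/N_\rho\le CK^{1-\sigma}$. Therefore
\[
\mathfrak e\le C\big(K^{\gamma-\sigma}+aK^{1-\sigma}+o(1)\big)\delta N_\rho .
\]
Choose first $\tau$ small, then $K$ large, and then $a$ small. For small $\delta$, the last two terms in \eqref{final} are absorbed by the left side. We conclude that $\Err\gtrsim\delta N_\rho\gtrsim\delta N_\delta$.
\end{proof}

\appendix
\section{Existence for the limit problem}\label{app}
\begin{proof}[Proof of Proposition \ref{p:ex}]
Let $\mathcal M$ be the set of continuous solenoidal fields $\tilde u$ on $\overline\Omega\times(0,T]$ that vanish on $\pp\Omega$ and satisfy
\[
[\tilde u]:=\sup_{0<t\le T}\Big(\|\tilde u\|_{L^2\cap L^\infty}+t^{1/2}\|\nabla\tilde u\|_{L^2\cap L^p}+t^{3/4}\|\tilde u\|_{B^{1+\gamma}}\Big)\le N .
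\]
This set is convex and closed under locally uniform convergence. Given $\tilde u\in\mathcal M$, solve successively
\begin{align*}
\pp_tw+\tilde u\cdot\nabla w+4\zeta w&=2\zeta\curl\tilde u,&w(0)&=w_0,\\
\pp_tv+\nu\Lambda v&=\nu\tilde u-\PP(\tilde u\cdot\nabla\tilde u)-c\K\pp_tw,&v(0)&=u_0-c\K w_0,
\end{align*}
and put $u=v+c\K w$.

If $T\le1$ and $NT^{1/4}\le1$, then $\|w\|_{L^2\cap B^\gamma}$ is bounded independently of $N$. By \eqref{KLp}, the source in the second equation is at most $C_Nt^{-1/2}$ in $L^2\cap L^p$. The semigroup estimates and Lemma \ref{l:K} give $[u]\le C_1+C_NT^{1/4}$, where $C_1$ is independent of $N$. With $N=2C_1$ and $T$ small, the map $\tilde u\mapsto u$ sends $\mathcal M$ into itself.

Away from $t=0$, the fields $u$ are uniformly H\"older continuous in time with values in $L^2$, and uniformly Lipschitz in space. So the image is relatively compact for locally uniform convergence. The map is continuous, because the two linear problems pass to the limit and have unique solutions. The Schauder--Tychonoff theorem provides a fixed point. It solves \eqref{lim}, and $u\in L^2_TH^1_0$ because $u\otimes u$ and $w$ belong to $L^\infty_TL^2$. The existence time depends on the data only through their norms in \eqref{data}.

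The proof of Theorem \ref{t:main} applies to any bounded solution and shows that it is the limit of $(u^\e,w^\e)$ in $\Omega$. Bounded solutions are therefore unique. Let $T^*$ be the maximal time of existence. Suppose that $T^*<\infty$ and that the solution stays bounded in $L^\infty$. By the energy identity and \eqref{o1}, it then stays bounded in $L^2\cap C^\gamma$. The construction above, with $\gamma$ in place of $\alpha$, continues it beyond $T^*$. This is a contradiction.
\end{proof}

\end{document}
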